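# The Redundancy of Fixed-Rate Universal Lossy Coding of Nonparametric Memoryless Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed-rate universal lossy coding is studied for arbitrary memoryless sources on a cube in $\mathbb R^d$, under the distortion measure $\|x-y\|^p$. One sequence of codes is shown to have distortion redundancy $O\big((n^{-1}\log n)^{(2d+2p)/(3d+2p)}\big)$ on every source whose distortion-rate function is positive at the coding rate. When $p$ is an even integer, the redundancy drops to $O(n^{-1}\log^d n)$. The first rate is minimax optimal for every $p$ that is not an even integer. The second is optimal up to a factor $(\log\log n)^{d-1}$. In particular, the optimal redundancy for bounded real sources under squared error is of order $n^{-1}\log n$, where the earlier bound was $O(\sqrt{n^{-1}\log n})$. For sub-Gaussian sources under squared error, the minimax redundancy is shown to have exact order $n^{-1}\log^{d+1}n$. Finally, identifying a nonparametric source at the decoder is shown to be, in general, far more expensive than compressing it.

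**Keywords:** Distortion redundancy, minimax lower bounds, nonparametric sources, source identification, universal vector quantization.

## I. Introduction

In lossless coding, the cost of not knowing the source is essentially the cost of describing it. Rissanen [1] showed that a smooth class with $k$ parameters has redundancy about $(k/2)n^{-1}\log n$ at block length $n$. Lossy coding differs in a basic respect: universal codes exist for the class of *all* memoryless sources on a bounded set, although the members of this class cannot be learned in variational distance. How fast can such codes approach Shannon's limit?

For small classes the answer is known. Under regularity conditions, a known source can be coded with redundancy $O(n^{-1}\log n)$ [2], [3]. Yang and Zhang [4] found the exact coefficient of $n^{-1}\log n$ for unknown finite-alphabet sources. Chou, Effros and Gray [5] treated finite-dimensional and certain infinite-dimensional parameter sets, assuming that the performance of optimal codes varies smoothly with the parameter.

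For the full class of bounded real sources under squared error, Linder, Lugosi and Zeger obtained redundancy $O(\sqrt{\log\log n/\log n})$ in [6] and $O(\sqrt{n^{-1}\log n})$ in [7]. Raginsky [8] reached the latter rate for parametric vector sources and powers of bounded metrics, with a decoder that also identifies the source. He noted that his method does not cover nonparametric classes, and asked for lower bounds. We know of no improvement on [7] for the full class, and of no matching converse.

In this paper we determine the minimax redundancy for the distortion measure $\|x-y\|^p$ on $\mathbb R^d$. The sources may be discrete, singular or absolutely continuous. Apart from a bound on the support or the tails, we require only that the distortion-rate function at the coding rate be bounded away from zero.

| Sources | Exponent | Order of the minimax redundancy |
|---|---|---|
| bounded | $p$ not an even integer | $(n^{-1}\log n)^{(2d+2p)/(3d+2p)}$ |
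| bounded, $d=1$ | $p$ even | $n^{-1}\log n$ |
| bounded, $d\ge2$ | $p$ even | $n^{-1}\log^dn$, up to a factor $(\log\log n)^{d-1}$ |
| sub-Gaussian | $p=2$ | $n^{-1}\log^{d+1}n$ |

The upper bounds come from modeling the reproduction, using a mixture codebook in the sense of Kontoyiannis and Zhang [9]. We replace the optimal reproduction distribution by one with $m$ atoms, at a cost of $O(m\log n)$ nats. If the atoms lie in the support of the optimal distribution, the loss is *quadratic* in the approximation error. For even $p$ that support lies in an analytic hypersurface, which saves one dimension. The approximation uses moment matching, as in mixture estimation [10], and adaptive partitions in the style of Birman and Solomjak [11]. The use of analyticity goes back to Fix [12] and Rose [13] in the scalar case. Related results on the support of maximum-likelihood mixing distributions appear in [14]–[16]; in particular, [15] uses spheres to show that support sizes are unbounded when $d\ge2$.

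The lower bounds rest on the fact that the empirical distribution of a good codeword must itself be a nearly optimal reproduction distribution. We solve the rate-distortion problem backwards to build large families of sources that can share almost no good codewords.

Section II fixes notation and recalls the optimality conditions of rate-distortion theory. Sections III and IV contain the coding theorem and its converse. Section V treats unbounded sources and identification, Section VI gives examples, and Section VII lists open questions. Four technical results are proved in the Appendices.

## II. Preliminaries

Throughout, $d\ge1$, $p>0$ and $R>0$ are fixed, logarithms are natural, and $B_r$ is the closed Euclidean ball of radius $r$ about the origin. All distributions have finite $p$th moments. We put $\rho(x,y)=\|x-y\|^p$ and $\rho(x^n,y^n)=\sum_i\rho(x_i,y_i)$. The distortion-rate function of $P$ is
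$$D_P(R)=\inf\{E\rho(X,Y):X\sim P,\ I(X;Y)\le R\}.$$
A *codebook* is a set $\Gamma\subset(\mathbb R^d)^n$ with $|\Gamma|\le e^{nR}$. With $\rho(x^n,\Gamma)=\min_{y^n\in\Gamma}\rho(x^n,y^n)$, its *redundancy* on the memoryless source $P$ is
$$\delta_P(\Gamma)=\frac1nE_P\,\rho(X^n,\Gamma)-D_P(R).$$

Let $\mathcal X$ be the closed cube of diameter 1 centered at the origin; other cubes reduce to it by scaling. For $\Delta>0$, let $\mathcal P_\Delta$ be the set of all distributions on $\mathcal X$ with $D_P(R)\ge\Delta$. By the Shannon lower bound, the sources on $\mathcal X$ whose densities are bounded by a given constant all lie in one $\mathcal P_\Delta$. The letters $C$ and $c$ denote positive constants that do not depend on $n$ or on the source, and that may change from line to line.

For a distribution $Q$ and $\lambda\ge0$, define
$$Z_Q(x)=\int e^{-\lambda\rho(x,y)}Q(dy),\qquad W_x(dy)=\frac{e^{-\lambda\rho(x,y)}}{Z_Q(x)}Q(dy).$$
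Let $\mathsf D_\lambda(x)$ and $\mathsf V_\lambda(x)$ be the mean and variance of $\rho(x,Y)$ under $W_x$, and let $\mathsf I_\lambda(x)=D(W_x\|Q)$. Then
$$\mathsf I_\lambda+\lambda\mathsf D_\lambda=-\log Z_Q,\qquad \partial_\lambda\mathsf D_\lambda=-\mathsf V_\lambda,\qquad \partial_\lambda\mathsf I_\lambda=\lambda\mathsf V_\lambda.\tag{1}$$

**Definition 1 (matched pair).** The pair $(Q,\lambda)$, $\lambda>0$, is *matched* to $P$ if $E_P\mathsf I_\lambda=R$ and, for every $y\in\mathbb R^d$, the measure
$$\nu_y(dx)=\frac{e^{-\lambda\rho(x,y)}}{Z_Q(x)}P(dx)$$
has total mass $\psi(y)\le1$.

If $M$ is jointly distributed with $X\sim P$ and $Y$ is a function of $M$, then
$$I(X;M)+\lambda E\rho(X,Y)+E\log Z_Q(X)=E\,D(P_{X|M}\|\nu_Y).\tag{2}$$
This identity and the next lemma are classical; see [17], and [18] for a recent use.

**Lemma 1.** (a) If $(Q,\lambda)$ is matched to $P$, then $D_P(R)=E_P\mathsf D_\lambda$ and $-E_P\log Z_Q=R+\lambda D_P(R)$.

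(b) There is $\Lambda=\Lambda(\Delta)$ such that every $P\in\mathcal P_\Delta$ has a matched pair with $R\le\lambda\le\Lambda$ and $\operatorname{supp}Q\subset\mathcal X\cap\{\psi=1\}$.

*Proof.* (a) The right side of (2) is nonnegative. Hence every channel with $I\le R$ has $\lambda E\rho\ge-E_P\log Z_Q-R=\lambda E_P\mathsf D_\lambda$. The channel $W$ attains this distortion, and its mutual information is at most $E_P\mathsf I_\lambda=R$.

(b) The function $D_P$ is convex, $D_P(0)\le1$, and $D_P(R_1)\le\Delta/2$ for some $R_1=R_1(\Delta)$. A supporting line at $R$ therefore has slope $-1/\lambda$ with $R\le\lambda\le2R_1/\Delta$. Projecting $Y$ onto $\mathcal X$ does not increase distortion, so by weak compactness some channel $V$ with outputs in $\mathcal X$ attains $D_P(R)$. This channel has $I=R$ and minimizes $I+\lambda E\rho$.

For any channel $V'$ with output law $Q'$, and any $Q$,
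$$I+D(Q'\|Q)+\lambda E\rho=E_PD(V'_X\|W_X)-E_P\log Z_Q.$$
Taking $V'=W$ gives $-E_P\log Z_Q\ge R+\lambda D_P(R)$ for every $Q$. Taking $V'=V$, with $Q$ its output law, shows that $V=W$ and that this $Q$ gives equality. Differentiating in the direction of a point mass at $y$ gives $\psi(y)\le1$. Since $\psi$ is continuous and $\int\psi\,dQ=1$, it equals 1 on $\operatorname{supp}Q$. ∎

## III. Universal coding with sparse reproduction models

The coding theorem needs two preliminary results. The first, proved in Appendix A, gives a single codebook that competes with every finitely supported reproduction distribution. A bar denotes the average over $x_1,\dots,x_n$.

**Proposition 1.** Let $n$ be large, and let $\mathcal K$ be a cube on which $\rho\le b$, where $1\le b\le n$. There is a codebook $\Gamma_n\subset\mathcal K^n$ with the following property.

Fix $\Lambda\ge R$ and $v>0$. Let $x^n\in\mathcal K^n$ and $\lambda\in[R,\Lambda]$, and let $Q$ be a distribution on at most $m$ points of $\mathcal K$. Put $\xi=\bar{\mathsf I}_\lambda-R$ and $\tau=(m\log n+b)/n$. If
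$$|\xi|+\tau\le c_0\quad\text{and}\quad\bar{\mathsf V}_\mu\ge v\ \text{ for all }\mu\in[\lambda/2,2\lambda],\tag{3}$$
then
$$\frac1n\rho(x^n,\Gamma_n)\le\bar{\mathsf D}_\lambda+\frac\xi\lambda+C(\xi^2+\tau).\tag{4}$$
The constants $c_0\in(0,R/2]$ and $C$ depend only on $d,p,R,\Lambda,v$.

For a pair $(Q,\lambda)$ as in Lemma 1(b), an *$(m,\epsilon)$-approximation* is a distribution $\tilde Q$ on at most $m$ points of $\operatorname{supp}Q$ such that
$$\Big|\int\rho(x,y)^je^{-\lambda\rho(x,y)}\,(\tilde Q-Q)(dy)\Big|\le\epsilon,\qquad x\in\mathcal X,\ j=0,1.\tag{5}$$
The second result is proved in Appendix B.

**Lemma 2.** For every integer $k\ge1$ there is a $(Ck^d,Ck^{-d-p})$-approximation. If $p$ is an even integer, there is also a $(Ck^{d-1},C2^{-k})$-approximation.

**Theorem 1.** Let
$$r_n=\begin{cases}n^{-1}\log^dn,&p\text{ an even integer},\\[2pt] (n^{-1}\log n)^{(2d+2p)/(3d+2p)},&\text{otherwise}.\end{cases}$$
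There are codebooks $\Gamma_n$, depending only on $d$, $p$ and $R$, such that for every $\Delta>0$ and $n\ge2$,
$$\sup_{P\in\mathcal P_\Delta}\delta_P(\Gamma_n)\le Cr_n,\qquad C=C(d,p,R,\Delta).$$
Moreover, every individual sequence $x^n$ whose empirical distribution $P_{x^n}$ lies in $\mathcal P_\Delta$ satisfies
$$\frac1n\rho(x^n,\Gamma_n)\le D_{P_{x^n}}(R)+Cr_n.$$

*Proof.* We may assume that $n$ is large. Take $\Gamma_n$ from Proposition 1 with $\mathcal K=\mathcal X$ and $b=1$.

We first show that (4) holds here without condition (3). For $\mu,\mu'\in[0,2\Lambda]$, the two corresponding measures $W_x$ have density ratio at least $e^{-2\Lambda}$, so $\bar{\mathsf V}_\mu\ge e^{-2\Lambda}\bar{\mathsf V}_{\mu'}$. If $|\xi|\le R/2$, then by (1),
$$\frac R2\le\bar{\mathsf I}_\lambda=\int_0^\lambda\mu'\,\bar{\mathsf V}_{\mu'}\,d\mu'\le\frac{\Lambda^2e^{2\Lambda}}2\,\bar{\mathsf V}_\mu .$$
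Thus the first part of (3) implies the second, with $v=Re^{-2\Lambda}/\Lambda^2$. If the first part fails, then $\xi^2+\tau\ge c$. In that case (4) holds with a larger $C$, because its left side is at most 1 and $\bar{\mathsf D}_\lambda+\xi/\lambda\ge-1$.

Now let $(Q,\lambda)$ be matched to $P\in\mathcal P_\Delta$, and apply (4) to an $(m,\epsilon)$-approximation $\tilde Q$. The ratio $u=Z_{\tilde Q}/Z_Q$ satisfies $u\ge e^{-\Lambda}$ and $|u-1|\le e^\Lambda\epsilon$. Hence $-\log u\le1-u+C\epsilon^2$. Because $\tilde Q$ is carried by $\operatorname{supp}Q$,
$$E_Pu=\int\psi\,d\tilde Q=1,$$
so the first-order term has mean zero. By (1) and Lemma 1(a),
$$E_P\Big[\bar{\mathsf D}_\lambda+\frac\xi\lambda\Big]=\frac{-E_P\log Z_{\tilde Q}-R}\lambda\le D_P(R)+C\epsilon^2.$$
Next, $\mathsf I_\lambda(x)$ lies in $[0,\Lambda]$, and by (5) it changes by at most $C\epsilon$ when $Q$ is replaced by $\tilde Q$. Hence $|E_P\xi|\le C\epsilon$ and $E_P\xi^2\le C\epsilon^2+\Lambda^2/n$. Taking expectations in (4) gives
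$$\delta_P(\Gamma_n)\le C\Big(\epsilon^2+\frac{m\log n}n\Big).$$
For even $p$, use Lemma 2 with $k=\lceil\log_2n\rceil$. Otherwise use it with $k=\lceil(n/\log n)^{1/(3d+2p)}\rceil$. This proves the first claim.

For the second, take $P=P_{x^n}$. The barred quantities are then expectations under $P$, and the same estimates apply to (4) directly. ∎

*Remark 1.* The codebooks do not depend on $\Delta$. They therefore achieve redundancy $O(r_n)$ on every source on $\mathcal X$ with $D_P(R)>0$.

## IV. Lower bounds

We begin with what every good code must do. For a distribution $T$, write $\nu_T=\int\nu_y\,T(dy)$.

**Lemma 3.** Let $(Q,\lambda)$ be matched to $P$. Let an index $M$ with at most $e^{nR}$ values be jointly distributed with $X^n\sim P^n$. Let $Y^n$ be a function of $M$, with empirical distribution $T$, and suppose that $\lambda\big(n^{-1}E\rho(X^n,Y^n)-D_P(R)\big)\le s$.

(a) If $M$ falls with probability at least $1/2$ in a set of at most $\zeta e^{nR}$ indices, where $\zeta\le1$, then
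$$ns\ge\tfrac12\log(1/\zeta)-\log2.\tag{6}$$

(b) Let $\mathcal G$ be a finite set of functions bounded by 1. With probability at least $1/2$, both of the following hold:
$$\int(1-\psi)\,dT\le4s,\tag{7}$$
$$\max_{g\in\mathcal G}\Big|\int g\,d(\nu_T-P)\Big|\le8\sqrt s+4\sqrt{\frac{2\log(2|\mathcal G|)}n}.\tag{8}$$

*Proof.* Put $\bar P_M=n^{-1}\sum_iP_{X_i|M}$. By independence, $H(M)\ge\sum_iI(X_i;M)$. Summing (2) over $i$, and using Lemma 1(a) and the joint convexity of divergence, we get
$$H(M)-nR+ns\ge n\,E\,D(\bar P_M\|\nu_T)\ge0.$$
Under the hypothesis of (a), $H(M)\le\log2+nR-\frac12\log(1/\zeta)$, which gives (6).

Since $H(M)\le nR$, we also have $E\,D(\bar P_M\|\nu_T)\le s$. For a probability measure $\mu$ and a measure $\nu$ of mass $|\nu|\le1$, the inequality $\log t\ge1-1/t$ and the Cauchy–Schwarz inequality give
$$D(\mu\|\nu)\ge1-|\nu|+\int\big(\sqrt{d\mu}-\sqrt{d\nu}\big)^2\ge1-|\nu|+\tfrac14\|\mu-\nu\|_1^2.$$
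Hence $E\int(1-\psi)\,dT\le s$ and $E\|\bar P_M-\nu_T\|_1\le2\sqrt s$. Finally, $\bar P_M=E[P_{X^n}\mid M]$, so Jensen's inequality and Hoeffding's maximal inequality give
$$E\max_{g\in\mathcal G}\Big|\int g\,d(\bar P_M-P)\Big|\le\sqrt{\frac{2\log(2|\mathcal G|)}n}.$$
Two applications of Markov's inequality prove (b). ∎

Call $T$ *compatible* with a source if it satisfies (7) and (8), where $\mathcal G$ may depend on the source. Suppose that one codebook has $\lambda\delta_P\le s$ on a finite family of sources, and that each $T$ is compatible with at most a fraction $\zeta$ of the family. Then some member has at most $\zeta e^{nR}$ compatible codewords, and (6) follows.

Next we construct sources with prescribed matched pairs. Let $K(x)=e^{-\|x\|^p}$. Take a function $f$ with $0\le f\le F$ and $K*f\le1$, and put $S=\{K*f=1\}$. Then $y\mapsto f(x)K(x-y)\,dx$ is a channel with input alphabet $S$. For a compactly supported input law $Q$, let $P_Q$ be the output law, whose density is $f\cdot(K*Q)\le F$. Let $\mathcal I(Q)$ be the mutual information.

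**Lemma 4.** (a) If $\mathcal I(Q)=R$, then $(Q,1)$ is matched to $P_Q$. Moreover, $\psi=K*f$, and $\nu_T$ has density $f\cdot(K*T)$.

(b) There are $k_0$ and $r_0$, depending only on $d,p,R,F$, such that the uniform law $Q_1$ on any $k_0$ points of $S$ at mutual distances greater than $2r_0$ has $\mathcal I(Q_1)\ge2R$.

(c) Let $Q_1$ be as in (b), and let $Q_0$ be the point mass at one of its atoms $y_0$. Suppose that $f$ vanishes outside $B_L$, and put $\kappa=\min\{1/2,R/(2L)^p\}$. For every law $Q'$ on $S$ there is $t\in[0,1]$ such that
$$Q=\kappa Q'+(1-\kappa)\big((1-t)Q_0+tQ_1\big)\tag{9}$$
has $\mathcal I(Q)=R$.

*Proof.* Part (a) holds because $Z_Q=K*Q$ and $W_x$ is the posterior law of the input.

For (b), choose $r_0$ with $F\int_{\|x\|>r_0}K\le1/4$. Fano's inequality gives $\mathcal I(Q_1)\ge\frac34\log k_0-\log2$.

For (c), note that $S\subset B_L$, since projecting an outside point onto $B_L$ strictly increases $K*f$. At $t=0$, $\mathcal I(Q)$ is at most the average divergence of the channel outputs from the output for $y_0$. This is at most $\kappa(2L)^p\le R$. At $t=1$, concavity gives $\mathcal I(Q)\ge2R(1-\kappa)\ge R$. Continuity in $t$ completes the proof. ∎

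The parity of $p$ enters through the next two lemmas, proved in Appendices C and D. Put $\ell=\lceil p\rceil+d+1$.

**Lemma 5.** Suppose that $p$ is not an even integer, and let $B$ be a closed ball.

(a) There are $L_0$ and $C$ with the following property. If $0<h\le1$ and $\Phi\in C^\ell(\mathbb R^d)$ satisfies $|\partial^\alpha\Phi|\le h^{-|\alpha|}$ for $|\alpha|\le\ell$, then $\Phi=K*g$ on $B$ for some $g$ supported in $B_{L_0}$ with $\|g\|_\infty\le Ch^{-d-p}$.

(b) For every smooth $\Phi$ supported in $B$, there is a bounded, compactly supported $g$ with $K*g=\Phi$ on $B$ and $|K*g|\le1/4$ off $B$.

**Lemma 6.** Suppose that $p$ is an even integer and $d\ge2$. Fix a cube $E$, and let $\varsigma$ be the uniform law on a fixed sphere about the origin. For large $k$ there is a subspace $\mathcal H\subset L^2(\varsigma)$ of dimension $m\asymp k^{d-1}$ in which every $w$ satisfies
$$\int w\,d\varsigma=0,\qquad\|w\|_\infty\le\sqrt m\,\|w\|_2,\qquad\|K*(w\varsigma)\|_{L^1(E)}\ge e^{-Ck\log k}\|w\|_2.$$

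**Theorem 2.** There are constants $A,c>0$, depending only on $d,p,R$, with the following property. For all large $n$ and every codebook $\Gamma$, some source $P$ on $\mathcal X$ with density at most $A$ has
$$\delta_P(\Gamma)\ge\begin{cases}c\,r_n/(\log\log n)^{d-1},&p\text{ an even integer},\\ c\,r_n,&\text{otherwise}.\end{cases}$$
In particular, these bounds hold for $\inf_\Gamma\sup_{P\in\mathcal P_\Delta}\delta_P(\Gamma)$ whenever $\Delta$ is small enough.

*Proof.* A dilation multiplies all distortions by a constant. It therefore suffices to use sources on a fixed ball with uniformly bounded densities.

*Case 1: $p$ is not an even integer.* We hide one reproduction point in each of $m$ small cells, and show that a good codeword must locate half of them.

Let $1/h=\lceil(n/\log n)^{1/(3d+2p)}\rceil$. Divide $U=[0,1]^d$ into $m=h^{-d}$ cubes with centers $z_j$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to 1 on $B_{1/4}$ and supported in $B_{1/3}$. Put $\chi_j(y)=\chi((y-z_j)/h)$. Let $\Omega\subset B_{1/4}$ be a $\sqrt h$-separated set of at least $h^{-1/2}/4$ points. For $\omega\in\Omega^m$, define
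$$u_\omega(y)=\sum_j\chi_j(y)\Big\|\frac{y-z_j}h-\omega_j\Big\|^2.$$
Then $|\partial^\alpha u_\omega|\le Ch^{-|\alpha|}$ for $|\alpha|\le\ell$.

Let $F_0=1/\int K$. Choose $k_0$ points outside $U$, spaced as in Lemma 4(b) for $F=2F_0$. Choose a smooth $\beta$ with $0\le\beta\le1$, equal to 1 on $U$ and at these points, and supported in a ball $B$. Then make the following choices in order.

1. Let $g_0$ be given by Lemma 5(b) for $\Phi=\beta$. Fix $\eta\in(0,1/8]$ with $\eta\|g_0\|_\infty\le F_0/8$.
2. As $L\to\infty$, the function $K*1_{B_L^c}$ tends to zero with all its derivatives near $B$. Multiply it by a cutoff and apply Lemma 5(a) with $h=1$. For a large fixed $L$, this gives $g_1$ with $\|g_1\|_\infty\le\eta F_0/4$ and $K*g_1=(1-\eta)F_0K*1_{B_L^c}$ on $B$. We also require $B_L\supset B_{L_0}\cup\operatorname{supp}g_0$.
3. For a small fixed $\gamma>0$, Lemma 5(a) gives $g_\omega$ with $\|g_\omega\|_\infty\le\eta F_0/4$ and $K*g_\omega=\gamma h^{d+p}u_\omega$ on $B$.

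The function
$$f_\omega=(1-\eta)F_01_{B_L}+\eta g_0+g_1-g_\omega$$
lies between $F_0/2$ and $2F_0$ on $B_L$ and vanishes elsewhere. By construction,
$$K*f_\omega=1-\eta(1-\beta)-\gamma h^{d+p}u_\omega\ \text{ on }B,\qquad K*f_\omega\le1-\eta/4\ \text{ off }B.\tag{10}$$
Thus $K*f_\omega\le1$, with equality at the $k_0$ chosen points and at the points $z_j+h\omega_j$. Apply Lemma 4(c) with $Q'$ uniform on the latter. This gives a source $P_\omega$ with matched pair $(Q_\omega,1)$, and $\int\chi_j\,dQ_\omega=\kappa/m$ for every $j$.

Suppose that $\delta_{P_\omega}(\Gamma)\le s=\theta h^{2(d+p)}$ for all $\omega$, where $\theta\le1$ is a small constant. For each $\sigma\in\{\pm1\}^m$, Lemma 5(a) gives $g^\sigma$ with $K*g^\sigma=\sum_j\sigma_j\chi_j$ on $B$ and $\|g^\sigma\|_\infty\le Ch^{-d-p}$. For the source $P_\omega$, let $\mathcal G$ consist of the $2^m$ functions $ch^{d+p}g^\sigma/f_\omega$, with $c$ small enough that they are bounded by 1.

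Let $T$ be compatible with $P_\omega$, and put $t_j=\int\chi_j\,dT$. By (7) and (10),
$$T(B^c)\le Cs,\qquad\int u_\omega\,dT\le Ch^{d+p}.\tag{11}$$
Also, $\int(g^\sigma/f_\omega)\,d(\nu_T-P_\omega)=\int K*g^\sigma\,d(T-Q_\omega)$. Maximizing over $\sigma$ and using (8) and (11), we obtain
$$\sum_j\Big|t_j-\frac\kappa m\Big|\le Ch^{-d-p}\Big(\sqrt s+\sqrt{m/n}+s\Big)=C\sqrt\theta+o(1),$$
because $m/n\asymp h^{2(d+p)}/\log n$. For small $\theta$ and large $n$, the sum is at most $\kappa/8$. Hence $t_j\ge\kappa/(2m)$ for at least $3m/4$ indices $j$.

For these indices, let $\hat\omega_j$ be the mean of $(y-z_j)/h$ under the law $\chi_jT/t_j$. It depends only on $T$. Jensen's inequality and (11) give $\sum_jt_j\|\hat\omega_j-\omega_j\|^2\le Ch^{d+p}$. So at least $m/2$ indices satisfy $\|\hat\omega_j-\omega_j\|\le Ch^{(d+p)/2}$. Since $d+p>1$, this distance is less than $\sqrt h/2$ for large $n$, and $\omega_j$ is the point of $\Omega$ nearest to $\hat\omega_j$.

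Each $T$ is therefore compatible with at most a fraction $\zeta=2^m|\Omega|^{-m/2}$ of the sources. By (6), $ns\ge cm\log n$, with $c$ independent of $\theta$. But $ns\sim\theta m\log n$, a contradiction for small $\theta$. Since $h^{2(d+p)}\sim r_n$, this settles Case 1.

*Case 2: $p$ is even and $d\ge2$.* Let $f$ be the multiple of the indicator of $\{a\le\|x\|\le a+1\}$ for which $\max K*f=1$. Then $f\le F=1/\int_{B_{1/2}}K$, whatever the value of $a$. By symmetry, $S$ contains a sphere, and by the choice of $r_0$ its radius is at least $a-r_0$. Fix $a$ so large that this sphere contains $k_0$ points spaced as in Lemma 4(b).

Apply Lemma 6 to this sphere and to a cube inside the shell, with $k=\lfloor c_1\log n/\log\log n\rfloor$. For $w\in\mathcal H$ with $\|w\|_2\le1/(m+1)$, the measure $Q'_w=(1+w)\varsigma$ is a probability law. If $c_1$ is small, then
$$\kappa\,\|f\cdot K*(Q'_w-Q'_{w'})\|_1\ge n^{-1/8}\|w-w'\|_2.\tag{12}$$
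By a volume comparison, this ball in $\mathcal H$ contains $\lceil n^{m/10}\rceil$ points that are $n^{-1/8}$-separated. Form the corresponding sources by (9). At least $n^{m/10-1}$ of them have their values of $t$ in one interval of length $1/n$, and we keep only those. By (12), their pairwise $L^1$ distances are at least $n^{-1/4}-2/n$.

Following Yatracos [19], let $\mathcal G$ consist of the signs of the pairwise differences of their densities. Then $\log|\mathcal G|\le Cm\log n$. Let $s$ be the largest redundancy of $\Gamma$ on the family; we may assume $s\le n^{-2/3}$. The right side of (8) is then $O(n^{-1/3})$. Since $\nu_T$ is the same for all members, each $T$ is compatible with at most one of them. By (6),
$$s\ge\frac{cm\log n}n\ge\frac{c\log^dn}{n(\log\log n)^{d-1}}.$$

*Case 3: $p$ is even and $d=1$.* Take a matched pair for the uniform law on $[-1/4,1/4]$. Its function $\psi$ is real analytic and vanishes at infinity. Hence $S=\{\psi=1\}$ is finite, and $1-\psi(y)\ge c\min\{1,\operatorname{dist}(y,S)\}^J$ for some integer $J\ge1$.

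Consider the translates of this source by $\omega=j/(4n)$, $1\le j\le n$. Let $s$ be $\lambda$ times the largest redundancy; we may assume $s\le n^{-1/2}$. By (7), a compatible $T$ puts mass at least $1/2$ within distance $\epsilon=Cn^{-1/(2J)}$ of $S+\omega$. For any $T$, the average of this mass over $\omega$ is at most $C\epsilon$. Thus (6) holds with $\zeta=C\epsilon$, and $s\ge cn^{-1}\log n$. ∎

*Remark 2.* If $P$ is known, drawing the codebook in Appendix A from $Q^n$ alone gives redundancy $O(n^{-1}\log n)$, in agreement with [3]. So in Cases 1 and 2 the lower bounds also hold relative to the best $n$-block code for each source. They measure the price of universality itself.

## V. Extensions

### A. Extension to unbounded sources

Let $p=2$, and let $\mathcal S_\Delta$ be the set of all distributions on $\mathbb R^d$ with $Ee^{\|X\|^2}\le2$ and $D_P(R)\ge\Delta$.

**Theorem 3.** For every sufficiently small $\Delta>0$,
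$$\inf_\Gamma\sup_{P\in\mathcal S_\Delta}\delta_P(\Gamma)\asymp\frac{\log^{d+1}n}n.$$

*Proof.* For the upper bound, use Proposition 1 with $\mathcal K=[-2\sqrt{\log n},2\sqrt{\log n}]^d$ and $b=16d\log n$. Projection onto $\mathcal K$ moves $X$ by $O(1/n)$ in root mean square. It therefore changes the square roots of $D_P(R)$ and of the per-letter distortion of any codebook by $O(1/n)$. So we may assume that $P$ is carried by $\mathcal K$, with $\Delta$ halved.

Since $D_P(R')\le e^{-2R'/d}$ for all $R'\ge0$, the proof of Lemma 1(b) gives a matched pair with $R\le\lambda\le\Lambda(\Delta)$. Here $Q$ is the output law of an optimal channel, so $\int\|y\|^2dQ\le4$.

By Richter's theorem (Appendix B), some $\tilde Q$ with $m=O(\log^dn)$ atoms has the same moments as $Q$ up to degree $C_1\log n$. Expanding $e^{-\lambda\rho}$ in powers of $\lambda\rho\le\Lambda b$, we see that (5) holds on $\mathcal K$ with $\epsilon$ any prescribed power of $1/n$, provided $C_1$ is large. Since $Z_Q\ge e^{-\Lambda b}$, we can ensure that $\log Z_Q$ and $\mathsf I_\lambda$ change by at most $1/n$ when $Q$ is replaced by $\tilde Q$.

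From now on, all tilted quantities refer to $\tilde Q$. By (1) and Jensen's inequality, $\mathsf I_\lambda(x)\le C(1+\|x\|^2)$. Hence
$$E_P\big[\bar{\mathsf D}_\lambda+\xi/\lambda\big]=D_P(R)+O(1/n),\qquad E_P\xi^2=O(1/n).$$

It remains to check (3). By the Paley–Zygmund inequality, the set $G=\{x:\|x\|\le C,\ \mathsf I_\lambda(x)\ge R/2\}$ has $P(G)\ge c$. For $x\in G$, the law of $\rho(x,Y)$ under $\tilde Q$ lies in the weakly compact set of laws on $[0,\infty)$ with mean at most $C$. Both $\mathsf I_\lambda$ and $\mathsf V_\mu$ are continuous functions of this law and of $\lambda,\mu\in[R/2,2\Lambda]$. Moreover, $\mathsf V_\mu=0$ forces the law to be a point mass, and then $\mathsf I_\lambda=0$. By compactness, $\mathsf V_\mu\ge c$ on $G$ for all such $\mu$.

Chebyshev's inequality now shows that (3) fails with probability $O(1/n)$. When it fails, the left side of (4) exceeds the right side by at most $b+1$. Taking expectations gives $\delta_P(\Gamma_n)=O(n^{-1}\log^{d+1}n)$.

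For the lower bound, use Lemma 4 with $f\equiv\pi^{-d/2}$, so that $S=\mathbb R^d$. Let $k=\lfloor c_1\log n\rfloor$, and consider the grid $k^{-1/2}\{1,\dots,k\}^d$, which has $m+1=k^d$ points. Let $w$ be a signed measure on the grid, and let $\|w\|_2$ be the Euclidean norm of its weights. The Fourier transform of $w$ has period $2\pi\sqrt k$ in each coordinate, and $\hat K\ge e^{-Ck}$ on the central period cell. Plancherel's theorem gives $\|K*w\|_2\ge e^{-Ck}\|w\|_2$. Since $\|K*w\|_\infty\le k^{d/2}\|w\|_2$, it follows that $\|K*w\|_1\ge e^{-Ck}\|w\|_2$.

For $w$ of total mass zero with $\|w\|_2\le1/(m+1)$, let $Q'_w$ be the uniform law on the grid plus $w$. Use (9) with $y_0=0$ and $\kappa=e^{-dk}$. At $t=0$ the mutual information is at most $\kappa dk<R$, so a suitable $t$ exists as before. For small $c_1$, inequality (12) holds. The rest of Case 2 then gives redundancy at least $cm\,n^{-1}\log n\asymp n^{-1}\log^{d+1}n$.

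These sources have $D_P(R)=d/2$ and $\int e^{\|y\|^2}dQ\le C$, hence $Ee^{\|X\|^2/4}\le C$. A fixed dilation places them in $\mathcal S_\Delta$ for small $\Delta$. ∎

### B. Joint coding and identification

Let $\mathcal F\subset\mathcal P_\Delta$. Let $H(\epsilon)$ be the logarithm of the largest number of members of $\mathcal F$ whose pairwise variational distances exceed $\epsilon$.

**Corollary 1.** (a) Suppose that a code of rate at most $R$, with or without encoder memory, lets the decoder identify each $P\in\mathcal F$ within $\epsilon$ from one index, with probability at least $1/2$. Then its redundancy on some $P\in\mathcal F$ is at least
$$\frac{H(2\epsilon)-\log4}{2\Lambda n}.$$

(b) If $H(\epsilon)\le nR/2$, there is a code of rate at most $R$ with redundancy $O(r_n+H(\epsilon)/n)$ on $\mathcal F$ and expected identification error at most $3\epsilon+C\sqrt{(1+H(\epsilon))/n}$.

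*Proof.* (a) For the members of a largest $2\epsilon$-packing, the sets of indices that give correct identification are disjoint. Apply Lemma 3(a) to the smallest of these sets.

(b) A largest $\epsilon$-packing is an $\epsilon$-net, and the minimum-distance estimate over this net has the stated error [19]. Send it as a header, as in [8], and use a codebook of $\lfloor e^{nR-H(\epsilon)}\rfloor$ words. In Appendix A this only adds $H(\epsilon)/n$ to $\tau$. ∎

## VI. Examples

### A. Scalar sources

For bounded real sources under squared error, which is the setting of [7], Theorems 1 and 2 give the exact order $n^{-1}\log n$. This infinite-dimensional class thus has the same order of redundancy as a finite alphabet. Under absolute error, the exact order is $(n^{-1}\log n)^{4/5}$.

### B. Smooth densities

Let $p=2$, and let $\mathcal F$ be the set of densities on $\mathcal X$ in a sufficiently large Hölder ball of order $a$. Then $H(\epsilon)\asymp\epsilon^{-d/a}$ [20]. By Corollary 1, identification at the usual statistical accuracy $n^{-a/(2a+d)}$ costs redundancy of exact order $n^{-2a/(2a+d)}$. A code with the redundancy of Theorem 1 cannot identify all these sources to an accuracy better than order $(\log n)^{-a}$. Optimal compression and optimal identification are incompatible for this class.

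## VII. Summary and discussion

We have found the minimax redundancy of fixed-rate lossy coding for nonparametric memoryless sources under all powers of the Euclidean distance, up to an iterated-logarithm factor in one case. It is governed by the number of reproduction letters that are needed, each of which costs order $\log n$ nats. That number depends on the dimension and on the smoothness of the distortion measure, and it stays small however irregular the source is.

Several questions remain. For bounded sources with even $p$ and $d\ge2$, we have not closed the gap of $(\log\log n)^{d-1}$. The hard sources in our lower bounds depend on $n$. The constants in the upper bounds grow as $\Delta\to0$; in the related fixed-distortion problem, degenerate sources raise the minimax redundancy to about $n^{-1/2}$ even on finite alphabets [21]. Finally, our codebooks come from random selection, and we make no claim about encoding complexity.

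## Appendix A. Proof of Proposition 1

Choose a net $\mathcal N\subset\mathcal K$ of at most $n^C$ points, such that moving either argument of $\rho$ to its nearest net point changes $\rho$ by at most $1/n$. Define a law $\mathbb Q$ on $\mathcal N^n$ as follows. Pick $m$ uniformly from $\{1,\dots,n\}$, pick uniformly an $n$-type on $\mathcal N$ with at most $m$ atoms, and draw $n$ independent letters from that type. There are at most $(|\mathcal N|(n+1))^m$ such types. Among product laws, a sequence is most likely under its own type. Hence $Q^n\le n^{Cm}\mathbb Q$ for every $Q$ on at most $m\le n$ points of $\mathcal N$.

Draw $N=\lfloor e^{nR}\rfloor$ independent codewords from $\mathbb Q$. For each $x^n\in\mathcal N^n$, consider the smallest distortion ball about $x^n$ of $\mathbb Q$-measure at least $n^2/N$. It is missed with probability at most $e^{-n^2}$. Since $|\mathcal N|^ne^{-n^2}<1$ for large $n$, some codebook $\Gamma_n$ meets all these balls. Rounding to the net, we obtain for all $x^n\in\mathcal K^n$, all $t$, and all $Q$ on at most $m\le n$ points of $\mathcal K$,
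$$Q^n\{y^n:\rho(x^n,y^n)\le t\}\ge n^{Cm}e^{-nR}\quad\Longrightarrow\quad\rho(x^n,\Gamma_n)\le t+3.\tag{13}$$

Fix $\mu\in(0,2\Lambda]$, and draw independent $Y_i\sim W_{x_i}$ with parameter $\mu$. The sum $\Sigma=\rho(x^n,Y^n)$ has mean $n\bar{\mathsf D}_\mu$ and variance $b^2\sigma^2$, where $\sigma\le\sqrt n$. The event $|\Sigma-n\bar{\mathsf D}_\mu|\le30b$ has probability at least $n^{-1/2}$. For $\sigma\le15$ this follows from Chebyshev's inequality. For $\sigma>15$, the Berry–Esseen theorem with constant 1 gives the lower bound
$$\frac{60e^{-2}/\sqrt{2\pi}-2}\sigma\ge\frac1\sigma.$$
The density of $Q^n$ with respect to the law of $Y^n$ is $\exp\big(\mu(\Sigma-n\bar{\mathsf D}_\mu)-n\bar{\mathsf I}_\mu\big)$. Therefore
$$Q^n\{y^n:\rho(x^n,y^n)\le n\bar{\mathsf D}_\mu+30b\}\ge n^{-1/2}e^{-n\bar{\mathsf I}_\mu-30\mu b}.$$
By (13), there is a constant $C_1$ such that
$$\bar{\mathsf I}_\mu\le R-C_1\tau\quad\Longrightarrow\quad n^{-1}\rho(x^n,\Gamma_n)\le\bar{\mathsf D}_\mu+33\tau.\tag{14}$$

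By (1) and (3), $\partial_\mu\bar{\mathsf I}_\mu\ge Rv/2$ on $[\lambda/2,2\lambda]$. If $c_0$ is small, this interval contains a $\mu$ with $\bar{\mathsf I}_\mu=R-C_1\tau$ and $|\mu-\lambda|\le C|\xi+C_1\tau|$. By (1) and Cauchy's mean value theorem, for some $\mu'$ between $\mu$ and $\lambda$,
$$\bar{\mathsf D}_\mu-\bar{\mathsf D}_\lambda=\frac{\xi+C_1\tau}{\mu'}\le\frac{\xi+C_1\tau}\lambda+C(\xi+C_1\tau)^2.$$
Together with (14), this proves (4). ∎

## Appendix B. Proof of Lemma 2

We use Richter's theorem [22]: given a finite positive measure on a set and $N$ integrable functions, some positive measure on at most $N$ points of that set gives these functions the same integrals.

*General $p$.* Put $h=1/k$, and partition $\mathcal X$ into $k^d$ cubes of diameter $h$, which form generation 0. Split a cube $A$ of generation $g$ into $2^d$ equal cubes whenever $Q(A)>h^d2^{gp/2}$. At most $h^{-d}2^{-gp/2}$ cubes are split in generation $g$. The process therefore stops with at most $Ch^{-d}$ cubes. In each final cube $A$, replace $Q$ by a measure on at most $C$ points of $A\cap\operatorname{supp}Q$ with the same moments of degree less than $\ell=\lceil p\rceil+d+1$.

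The kernels $G(z)=\|z\|^{jp}e^{-\lambda\|z\|^p}$, $j=0,1$, satisfy
$$|G(z)-G(0)|\le C\|z\|^p,\qquad|\partial^\alpha G(z)|\le C\|z\|^{p-\ell}\quad(|\alpha|=\ell)$$
for $0<\|z\|\le1$. Consider a final cube $A$ of diameter $a=2^{-g}h$. Use the first bound if $\operatorname{dist}(x,A)\le a$, and Taylor's theorem with the second bound otherwise. In both cases, $A$ contributes at most
$$C\,Q(A)\,a^p\big(1+\operatorname{dist}(x,A)/a\big)^{-d-1}$$
to the left side of (5). The last factor has a bounded sum over each generation. The total error is thus at most
$$C\sum_{g\ge0}h^d2^{gp/2}(2^{-g}h)^p\le Ch^{d+p}.$$

*Even $p$.* Now $\rho$ is a polynomial and $1/Z_Q\le e^\Lambda$. So $\psi$ extends to an entire function on $\mathbb C^d$, bounded on each compact set uniformly over $\mathcal P_\Delta$. Write $y=(y',t)$, with $t$ the last coordinate. Since $\lambda\ge R$, there is a fixed real $t_0$ with $\psi(y',t_0)\le1/2$ for all real $y'$.

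The functions $t\mapsto1-\psi(y',t)$, with $P\in\mathcal P_\Delta$ and $y'$ in the base of $\mathcal X$, therefore form a normal family whose closure does not contain the zero function. Each function in this compact closure has no zeros on some circle $|t|=r\in[2,3]$. By compactness and Rouché's theorem, there are constants $\eta>0$ and $J\ge1$ such that each has modulus at least $\eta$ on one such circle, and at most $J$ zeros inside it.

Fix $y'$. By Cauchy's estimates and Rouché's theorem, the number of zeros of $1-\psi(z',\cdot)$ inside the corresponding circle is constant for $z'$ in a complex polydisc of fixed radius $2\delta$ about $y'$. Let $w(z',t)$ be the monic polynomial in $t$ with these zeros. Its coefficients are holomorphic in $z'$, because the power sums of the zeros are contour integrals. They are bounded by a constant, and $|w(z',u)|\ge1$ for $|u|=4$.

Let $G(y)=\rho(x,y)^je^{-\lambda\rho(x,y)}$. At every zero $t$ of $w(z',\cdot)$, Cauchy's formula gives
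$$G(z',t)=\frac1{2\pi i}\oint_{|u|=4}\frac{G(z',u)}{w(z',u)}\cdot\frac{w(z',u)-w(z',t)}{u-t}\,du=\sum_{l<J}a_l(z')\,t^l.$$
The $a_l$ are holomorphic and bounded by $C$ on the polydisc, uniformly in $x\in\mathcal X$. Truncate their Taylor series to degree less than $k$ in each variable. On the polydisc of radius $\delta$, the error is at most $C2^{-k}$.

Recall that $\psi=1$ on $\operatorname{supp}Q$. So on the part of $\operatorname{supp}Q$ above the smaller polydisc, every $G$ is within $C2^{-k}$ of one polynomial space of dimension $Jk^{d-1}$, which contains the constants. Partition $\operatorname{supp}Q$ into a bounded number of such parts, and apply Richter's theorem to each. This gives a $(Ck^{d-1},C2^{-k})$-approximation. For $d=1$, the variable $y'$ is simply absent. ∎

## Appendix C. Proof of Lemma 5

Put $q=d+p$.

*The Fourier transform of $K$.* Write $K=1-\|x\|^p+K_1$. Away from the origin, the transform of $\|x\|^p$ is a constant multiple of $\|\xi\|^{-q}$, and the constant is nonzero because $p$ is not an even integer [23].

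We have $|\partial^\alpha K_1(x)|\le C_\alpha\|x\|^{2p-|\alpha|}$ for all $x\ne0$. Cut $K_1$ smoothly into pieces on the shells $\|x\|\asymp2^j$, $j\in\mathbb Z$. The $\alpha$th derivative of the transform of the $j$th piece is at most $C_{\alpha,N}2^{j(d+2p+|\alpha|)}(1+2^j\|\xi\|)^{-N}$ for every $N$. Summing gives $|\partial^\alpha\hat K_1|\le C_\alpha\|\xi\|^{-q-p-|\alpha|}$. Hence, outside a large ball, $\hat K$ does not vanish and
$$|\partial^\alpha(1/\hat K)|\le C_\alpha\|\xi\|^{q-|\alpha|}.\tag{15}$$

*Density.* The functions $K*g$ with $g\in C_c^\infty$ are dense in $C_0^\ell(\mathbb R^d)$. Indeed, a functional $u$ annihilating them is a finite sum of derivatives of finite measures, so $\hat u$ is continuous and $\hat K\hat u=0$. For $p\le2$, $K$ is a scale mixture of Gaussians and $\hat K>0$. For $p>2$, $\hat K$ is real analytic and not identically zero. In both cases its zeros are nowhere dense, so $u=0$.

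*An approximate inverse.* Let $\vartheta\in C_c^\infty$ equal 1 near the large ball above. Let $k_j$, $j\ge0$, have Fourier transform $\big(\vartheta(2^{-j-1}\xi)-\vartheta(2^{-j}\xi)\big)/\hat K(\xi)$, where $\vartheta$ is taken real and even. All moments of $k_j$ vanish, and by (15),
$$|k_j(x)|\le C_N2^{j(q+d)}(1+2^j\|x\|)^{-N}.$$
For $\Phi$ as in part (a), Taylor's theorem gives $\|k_j*\Phi\|_\infty\le C2^{jq}\min\{1,(2^jh)^{-\ell}\}$. Since $\ell>q$, the series $A\Phi=\sum_jk_j*\Phi$ converges uniformly, and
$$\|A\Phi\|_\infty\le Ch^{-q},\qquad K*A\Phi=\Phi-\check\vartheta*\Phi.$$
Let $B'$ be the ball concentric with $B$ of twice the radius. On $B$,
$$K*(1_{B'}A\Phi)=\Phi-\mathcal R\Phi,\qquad\mathcal R\Phi=\check\vartheta*\Phi+K*(1_{\mathbb R^d\setminus B'}A\Phi).$$
All derivatives of $K$ are integrable away from the origin, so $\|\mathcal R\Phi\|_{C^{\ell+1}(B)}\le Ch^{-q}$.

*Removing the remainder.* Fix a bounded extension operator $\mathcal E:C^\ell(B)\to C_0^\ell(\mathbb R^d)$. The last estimate with $h=1$ shows that $\mathcal R\mathcal E$ is compact on $C^\ell(B)$. Thus $\mathrm{Id}-\mathcal R\mathcal E$ has closed range of finite codimension. By density, finitely many functions $K*g_i$, with $g_i\in C_c^\infty$, span a complement of this range.

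By the open mapping theorem, every $\Psi\in C^\ell(B)$ can be written as
$$\Psi=(\mathrm{Id}-\mathcal R\mathcal E)\Psi_1+\sum_ia_iK*g_i,\qquad\|\Psi_1\|_{C^\ell}+\sum_i|a_i|\le C\|\Psi\|_{C^\ell}.$$
So $\Psi=K*g'$ on $B$, where $g'=1_{B'}A\mathcal E\Psi_1+\sum_ia_ig_i$ is supported in a fixed ball and $\|g'\|_\infty\le C\|\Psi\|_{C^\ell}$. Taking $\Psi=\mathcal R\Phi$ and $g=1_{B'}A\Phi+g'$ proves (a).

For (b), use density to find $g\in C_c^\infty$ with $\|K*g-\Phi\|_{C^\ell}\le\epsilon$. By (a) with $h=1$, a correction to $g$ of size $C\epsilon$ gives equality on $B$. Off $B$ we then have $|K*g|\le C\epsilon$, which is at most $1/4$ for small $\epsilon$. ∎

## Appendix D. Proof of Lemma 6

Let the sphere have radius $r$. Write $K(x)=\phi(\|x\|^2)$, where $\phi(u)=e^{-u^q}$ and $q=p/2$. Let $a_j$ be the Taylor coefficients of $\phi$ at $r^2$. Comparing coefficients in $\phi'=-qu^{q-1}\phi$ gives
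$$|a_j|\le C(j+q)\max\{|a_{j+1}|,\dots,|a_{j+q}|\}.$$
Since $a_0>0$, any $q$ consecutive integers in $[1,k]$ include a degree $j$ with $|\phi^{(j)}(r^2)|\ge e^{-Ck\log k}$. Let $\mathcal H$ be spanned by the spherical harmonics of all such degrees. The harmonics of degree $j\ge1$ form a space of dimension $\asymp j^{d-2}$, so $m\asymp k^{d-1}$. They have mean zero, and the addition theorem gives $\|w\|_\infty\le\sqrt m\,\|w\|_2$.

We shall use twice the following fact, which comes from expansion in Legendre polynomials. The coefficients of a polynomial of degree at most $L$ are bounded by $e^{CL}$ times its $L^1$ norm on a fixed cube.

Let $\|w\|_2=1$ and $G=K*(w\varsigma)$. Some component $w_j$ of $w$, regarded as a homogeneous harmonic polynomial of degree $j$, has $\|w_j\|_2^2\ge1/k$. Hobson's formula [24] states that
$$w_j(\partial)\,\phi(\|x\|^2)=2^j\phi^{(j)}(\|x\|^2)\,w_j(x).$$
By orthogonality,
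$$w_j(\partial)G(0)=(-2)^j\phi^{(j)}(r^2)\,\|w_j\|_2^2.$$
Since $|w_j|\le\sqrt m$ on $B_r$, its coefficients are at most $e^{Ck}$. Hence some Taylor coefficient of $G$ at the origin, of degree at most $k$, has modulus at least $e^{-C_2k\log k}$.

On the other hand, $G$ is entire with $|G(z)|\le e^{C(1+\|z\|^p)}$. By Cauchy's estimates, its coefficients of degree $l$ are at most $e^{Cl}l^{-l/p}$. For large $L$, its Taylor polynomial of degree $L$ is therefore within $L^{-L/(2p)}$ of $G$ on $E$. Applying the fact above to this polynomial, with $L\ge k$, gives
$$\|G\|_{L^1(E)}\ge e^{-CL-C_2k\log k}-CL^{-L/(2p)}.$$
Take $L=\lceil2p(C_2+1)k\rceil$. For large $k$ the first term dominates, and $\|G\|_{L^1(E)}\ge e^{-Ck\log k}$. ∎
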